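\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\eps}{\varepsilon}
\newcommand{\batch}{\mathcal{B}}
\newcommand{\kest}{\hat{k}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Win}{W_{\mathrm{in}}}
\newcommand{\Wout}{W_{\mathrm{out}}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}
\algblock{ParFor}{EndParFor}
\algrenewtext{ParFor}[1]{\textbf{parfor} #1 \textbf{do}}
\algtext*{EndParFor}

\title{Parallel Batch-Dynamic $k$-Core Decomposition in One Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
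Liu, Shi, Yu, Dhulipala, and Shun [SPAA '22] showed how to maintain a $(2+\eps)$-approximation of every coreness value in a graph with $n$ vertices and $m$ edges. Their algorithm processes a batch $\batch$ of edge updates in $O(|\batch|\log^2 n)$ amortized work and $O(\log^2 n\log\log n)$ depth with high probability, and uses $O(n\log^2 n+m)$ space.

We give a simpler proof of this theorem with the same bounds. One bottom-up sweep over the levels handles insertions and deletions together, so the number of rounds needs no analysis. A short double count bounds the work, with no potential function and no reduction to a sequential execution. The proof uses only approximate degrees, so it does not assume that a parallel hash table knows its exact size.
\end{abstract}

\section{Introduction}

Tightly linked groups of vertices carry much of the structure of a large network, and the $k$-core decomposition is a standard way to expose them. It assigns to each vertex its \emph{coreness}, the largest $k$ for which the vertex lies in a subgraph of minimum degree at least $k$. Peeling computes all of these values in linear time~\cite{MB83}. Exact values are, however, a poor fit for parallel and dynamic algorithms. Computing them is $\mathsf{P}$-complete~\cite{AM84}, and one edge that closes a path into a cycle changes all of them.

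Approximation removes both obstacles. Sun, Chan, and Sozio~\cite{SCS20} maintain approximate coreness values sequentially in $O(\log^2 n)$ amortized time per update. Liu et al.~\cite{LSYDS22} reach the same work in the \emph{batch-dynamic} setting, where many updates arrive together, and process each batch in polylogarithmic depth. They build on the level data structures of Bhattacharya et al.~\cite{BHNT15} and Henzinger et al.~\cite{HNW20}.

This paper reproves the main theorem of Liu et al. We keep the levels and replace both the update procedure and its analysis. Section~\ref{sec:prelims} gives definitions, Section~\ref{sec:tech} states the theorem and outlines the proof, and Section~\ref{sec:related} discusses related work. Section~\ref{sec:main} contains the whole proof.

\section{Preliminaries}\label{sec:prelims}

The graph $G=(V,E)$ is simple and undirected, with a fixed set of $n\ge2$ vertices.

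\begin{definition}[$k$-Core and Coreness]
The \emph{$k$-core} of $G$ is its largest subgraph in which all degrees are at least $k$. The \emph{coreness} $k(v)$ is the largest $k$ whose $k$-core contains $v$.
\end{definition}

Repeatedly deleting a vertex of current degree at most $c$ leaves the $(c+1)$-core. It therefore deletes exactly the vertices of coreness at most $c$.

\begin{definition}[Approximate $k$-Core Decomposition]\label{def:approx}
Estimates $\kest(v)$ form a \emph{$c$-approximation} if $k(v)/c\le\kest(v)\le c\,k(v)$ for all $v\in V$.
\end{definition}

This is the two-sided convention of~\cite{LSYDS22}. Some later papers call the same guarantee a $c^2$-approximation.

\myparagraph{Model Definitions}
We measure \emph{work} and \emph{depth} with concurrent reads and writes, where an arbitrary writer wins~\cite{JaJa92}. A bound holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$ for any chosen constant $c$.

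A \emph{batch} is a nonempty set of insertions of absent edges and deletions of present edges. The graph starts with no edges, so an initial graph is given as the first batch. Amortized work $O(|\batch|\,w)$ means that batches with $T$ updates in total take $O(Tw)$ work. In space bounds, $m$ is the larger of the edge counts before and after the current batch.

We use the following general-purpose primitives on inputs of length $b\le n^{O(1)}$.
\begin{itemize}
\item \emph{Prefix sums} take $O(b)$ work and $O(\log b)$ depth. A \emph{maximum} takes $O(b)$ work and $O(\log\log n)$ depth~\cite{JaJa92}.
\item \emph{Approximate prefix sums}~\cite{GZ95}. Fix a constant $\eta>0$. Given nonnegative integers $a_1,\dots,a_b$, we can compute integers $0=p_0,p_1,\dots,p_b$ with $p_j-p_{j-1}\ge a_j$ and $p_b\le(1+\eta)\sum_j a_j$, deterministically in $O(b)$ work and $O(\log\log n)$ depth. This lets us allocate space and processors. It also lets us \emph{compact} an array with $x$ occupied cells to length at most $(1+\eta)x$.
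\item \emph{Grouping}~\cite{BH95}. Given $b$ items keyed by vertices or other stored objects, we can produce one array per key, holding the items with that key and possibly some blanks. The arrays have total length $O(b)$. An attempt takes $O(b)$ work and space and $O(\log\log n)$ depth, and succeeds with probability at least $1/2$. We repeat until an attempt succeeds.\footnote{The semisort of~\cite{BH95} takes keys in $\{1,\dots,b\}$ and places the items in $O(b)$ cells so that equal keys are separated only by blanks, in $O(b)$ work and $O(\log^*b)$ depth. To obtain such keys, each item writes its index to its object and reads back the winner. Linking each occupied cell to the next one~\cite{BSV93} finds the group boundaries and verifies the output within the stated bounds.}
\item A \emph{balanced search tree} uses linear space and performs $b$ operations in $O(b\log n)$ work and $O(\log^2n)$ depth~\cite{PVW83}.
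\end{itemize}

\section{Technical Overview}\label{sec:tech}

We prove the following result, which is the main theorem of~\cite{LSYDS22}.

\begin{theorem}[Batch-Dynamic $k$-Core Decomposition]\label{thm:main}
For every constant $\eps>0$, a $(2+\eps)$-approximation of all coreness values can be maintained in $O(n\log^2n+m)$ space, with $O(|\batch|\log^2n)$ amortized work and $O(\log^2n\log\log n)$ depth per batch $\batch$ w.h.p. These bounds hold against an adaptive adversary.
\end{theorem}

We maintain nested vertex sets $V=Z_0\supseteq Z_1\supseteq\cdots$ that imitate $O(\log^2n)$ rounds of peeling. A vertex enters $Z_{i+1}$ when its degree inside $Z_i$ is somewhat more than twice a threshold $d_i$. It leaves when that degree falls below $d_i$, and otherwise it stays where it is. Thus $Z_{i+1}$ can be repaired as soon as $Z_i$ is final, whatever the batch contained, and one pass over $i$ repairs everything.

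For the work bound, give each entry into or exit from $Z_{i+1}$ a weight equal to the vertex's degree inside $Z_i$. Between entering and leaving, the vertex must lose enough neighbors to account for the difference of the two weights. Each lost neighbor is explained by an edge deletion or by an exit one level lower. For $T$ updates and $K$ levels, the total weights of entries and exits therefore satisfy
\[
\Win-\Wout\le\Wout+2KT .
\]
The gap between the thresholds makes $\Win$ exceed $2\Wout$ by a constant factor, and so both totals are $O(KT)$. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{lp{0.46\textwidth}p{0.28\textwidth}}
\toprule
 & Liu et al.~\cite{LSYDS22} & This paper\\
\midrule
Updates & Separate insertion and deletion procedures, and a search for each falling vertex's ``desire-level'' & One rule (Algorithm~\ref{alg:update})\\
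Rounds & Five statements showing that valid levels exist, that each procedure preserves the other's invariant, and that no level is revisited & The length of the loop\\
Work & Vertex and edge potentials, four cases, and a serialization lemma & One double count (Lemma~\ref{lem:count})\\
Accuracy & Induction over a pruning process & A shrinking set (Lemma~\ref{lem:approx})\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\end{table}

One short lemma here has no counterpart in~\cite{LSYDS22}, where the exact sizes of neighbor sets are read in constant depth. Exact counting needs $\Omega(\log n/\log\log n)$ depth with polynomially many processors and ordinary concurrent writes~\cite{BH89}, which is more than a round can afford. Lemma~\ref{lem:buckets} supplies approximate sizes instead. A reader who grants exact sizes may skip it.

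The same levels give the orientation result of~\cite{LSYDS22}.

\begin{corollary}[Batch-Dynamic Low Out-Degree Orientation]\label{cor:orient}
Within the bounds of Theorem~\ref{thm:main}, one can maintain an acyclic orientation in which each vertex $v$ has out-degree at most $(4+\eps)k(v)$, with $O(|\batch|\log^2n)$ amortized edge flips.
\end{corollary}

\section{Comparisons with Other Related Work}\label{sec:related}

\paragraph{Level Data Structures.}
The nested sets, the two invariants, and the storage of neighbors by level are due to Bhattacharya et al.~\cite{BHNT15}. Thresholds that grow with the level appear in~\cite{HNW20,LSYDS22}. The sweep rule also comes from~\cite{BHNT15}, whose procedure \textsc{Recover-Sample} applies it to sampled degrees after each single update of a stream. We observe that this rule already handles a mixed batch in parallel, and we implement it within the required depth and space. Our double count exploits the same gap between thresholds as their potential function. We have not seen it in this form elsewhere.

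\paragraph{Static Peeling.}
Lemma~\ref{lem:approx} adapts the known argument that peeling at slightly more than twice the coreness removes a constant fraction of the relevant vertices in each round. See Bahmani et al.~\cite{BKV12} for density, and Ghaffari et al.~\cite{GLM19} and Chan et al.~\cite{CSS21} for coreness. We claim no novelty for it.

\paragraph{Later Batch-Dynamic Algorithms.}
Ghaffari and Koo~\cite{GK25} obtain worst-case work bounds through balanced orientations and token games, with $O(\log^9n)$ work per update and $O(\log^7n)$ depth. De Man et al.~\cite{DDGW26} obtain a one-sided $(2+\eps)$-approximation with $O(\log n)$ expected amortized work and linear space. These three guarantees are stronger than those of Theorem~\ref{thm:main}, and we do not recover them. Their depth is $O(\log^4n)$ in the binary-forking model, so their theorem does not imply Theorem~\ref{thm:main}. Their proof uses fractional edge loads, a convex potential, the response of its minimizer to updates, and an analysis of truncation and rounding errors. None of these is needed here.

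\section{Batch-Dynamic $k$-Core Decomposition}\label{sec:main}

\subsection{Algorithm Overview}

We may assume $\eps\le1$. Set
\[
\gamma=(1+\eps/2)^{1/3},\qquad L=\lfloor\log_\gamma n\rfloor+1,\qquad K=L^2,\qquad d_i=\gamma^{i/L}.
\]
Then $K=\Theta(\log^2n)$ and $d_K=\gamma^L>n$. The thresholds $d_i$ grow by a factor of $\gamma$ every $L$ steps.

Each vertex has a \emph{level} $\ell(v)$, initially $0$. Let $Z_i=\{v:\ell(v)\ge i\}$, and let $G_i$ be the subgraph induced by $Z_i$. Write $\deg_i(v)$ for the degree of $v$ in $G_i$, taken to be $0$ if $v\notin Z_i$. We restore two invariants after each batch.

\begin{invariant}[Degree Upper Bound]\label{inv:upper}
If $\ell(v)=i$, then $\deg_i(v)<2\gamma^2d_i$.
\end{invariant}

\begin{invariant}[Degree Lower Bound]\label{inv:lower}
If $\ell(v)>i$, then $\deg_i(v)\ge d_i/\gamma$.
\end{invariant}

Algorithm~\ref{alg:update} is the update rule. It reads degrees through \emph{counters} $s_i(v)$, which at the start of every round satisfy
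\begin{equation}\label{eq:counters}
\deg_i(v)\le s_i(v)\le\gamma\deg_i(v).
\end{equation}
Section~\ref{sec:detail} shows how to maintain the counters and how to avoid visiting every vertex.

\begin{algorithm}[ht]
\caption{Update($\batch$)}\label{alg:update}
\begin{algorithmic}[1]
\State Apply all insertions and deletions in $\batch$ to the graph.
\For{$i=0,\dots,K-1$} \Comment{round $i$}
  \ParFor{each vertex $v$}
    \State \textbf{if} $s_i(v)\ge2\gamma^2d_i$ \textbf{then} $\ell(v)\gets\max(\ell(v),i+1)$
    \State \textbf{if} $s_i(v)<d_i$ \textbf{then} $\ell(v)\gets\min(\ell(v),i)$
  \EndParFor
\EndFor
\end{algorithmic}
\end{algorithm}

No vertex reaches level $K$, since that would require $\deg_{K-1}(v)\ge2\gamma d_{K-1}\ge 2d_K>n$.

\begin{lemma}\label{lem:inv}
Round $i$ moves only vertices of $Z_i$, and it keeps them in $Z_i$. Both invariants hold after every batch.
\end{lemma}

\begin{proof}
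A vertex outside $Z_i$ has $s_i(v)=0$ and $\ell(v)<i$, so round $i$ does not affect it. No vertex is moved to a level below $i$. Hence round $i$ leaves $Z_0,\dots,Z_i$ unchanged.

Just after round $i$, a vertex at level $i$ has $s_i(v)<2\gamma^2d_i$, and a vertex above level $i$ has $s_i(v)\ge d_i$. By~\eqref{eq:counters}, both invariants hold for the index $i$. They depend only on $Z_i$ and $Z_{i+1}$, which the later rounds do not change.
\end{proof}

\subsection{Detailed Algorithm}\label{sec:detail}

\myparagraph{Data Structures}
The \emph{level of an edge} is the smaller of the levels of its endpoints. An absent edge has level $-1$. For $0\le j<K$, the \emph{bucket} $E_j(v)$ holds the edges at $v$ of level $j$, so that
\[
\deg_i(v)=\sum_{j\ge i}|E_j(v)|.
\]
Each vertex stores its level, its buckets, and its counters, with $s_K(v)=0$. We set these up when the vertex receives its first edge. Each edge has a record with its level and its positions in its two buckets. A search tree finds the record from the endpoints.

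\begin{lemma}\label{lem:buckets}
Each bucket $S$ can be kept in an array whose length satisfies $|S|\le\len(S)\le\gamma|S|$. Any $b$ insertions and deletions, spread over the buckets, take one grouping plus $O(b)$ amortized work and $O(\log\log n)$ depth.
\end{lemma}

\begin{proof}
Let $\eta=(\gamma-1)/(1+2\gamma)$. To \emph{rebuild} $S$, compact it to a length $t$ with $|S|\le t\le(1+\eta)|S|$, and append $\lfloor\eta t\rfloor$ spare cells.

Given the operations, blank the cells of the deleted edges, and group all operations by bucket. A group of length $g$ uses up the next $g$ spare cells of its bucket, and its insertions are copied there. If fewer than $g$ remain, rebuild the bucket together with the insertions instead.

At most $\eta t$ deletions have occurred since the last rebuild, so $|S|\ge(1-2\eta)t$. Thus $\len(S)\le(1+\eta)t\le\gamma|S|$. A rebuild costs $O(t+g)$. We charge it to the bucket's groups since the previous rebuild, including the current one, whose lengths sum to at least $\max(\eta t,g)$.
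\end{proof}

\myparagraph{Refile($F,i$)}
One subroutine makes all changes to the buckets and counters. Its input is a set $F$ of edges whose levels have just changed, such that for each edge the smaller of the old and new levels is $i$.
\begin{enumerate}
\item Take the edges of $F$ out of their old buckets and put them into their new ones.
\item Group $F$ by endpoint. For each endpoint $w$, find the largest old or new level $h$ among its edges in $F$.
\item With one prefix sum for each $w$, \emph{rewrite} the counters with $i<j\le h$ as
\[
s_j(w)\gets s_{h+1}(w)+\sum_{t=j}^{h}\len(E_t(w)).
\]
\end{enumerate}
For $j\le i$ and for $j>h$, the degree $\deg_j(w)$ has not changed. Each rewritten counter is a sum of terms that are between $1$ and $\gamma$ times the counts they stand for. Hence Refile restores~\eqref{eq:counters}.

Define the \emph{distance} of an edge in $F$ as the absolute difference of its two levels. Step~3 costs $O(h-i)$ at $w$, and $h-i$ is the distance of one of the edges at $w$. So Refile performs two groupings, and its remaining amortized work is linear in the total distance. Its remaining depth is $O(\log\log n)$, because each prefix sum has at most $K+1$ terms.

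\myparagraph{Applying a Batch}
We find or create the records of the updated edges, call Refile($\batch,-1$), and discard the records of the deleted edges.

\myparagraph{Round $i$}
We test only the vertices whose counter $s_i$ has been rewritten in the current batch. To keep them in a list, let Refile add each endpoint that is not yet listed and record the largest index rewritten at it so far. After round $i$, drop the vertices whose recorded index is at most $i$ and compact the list. Every interval of rewritten indices starts at the next round, so round $i$ sees exactly the desired vertices.

A vertex $v$ that moves from level $p$ reads its buckets $E_i(v),\dots,E_p(v)$ and collects the edges whose level has changed. A concurrent write to the edge record removes duplicates. We then call Refile($F,i$) on the collected edges.

\begin{lemma}\label{lem:impl}
This procedure carries out round $i$ of Algorithm~\ref{alg:update}.
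\end{lemma}

\begin{proof}
Consider the time since round $i$ of the previous batch. (The initial state is the result of a sweep over the edgeless graph.) By Lemma~\ref{lem:inv}, no vertex has entered $Z_{i+1}$ in this time. A vertex that has left $Z_{i+1}$ fell to a level below $i$ and stayed there, so round $i$ does not affect it. For any other vertex whose counter $s_i$ has not been rewritten, round $i$ would repeat a decision whose outcome is still in place. Thus no move is missed.

An edge can change level only if it lies in $G_i$ and has a moving endpoint, so all such edges are collected. Such an edge either rises from level $i$ or falls to level $i$, as Refile requires.
\end{proof}

\subsection{Efficiency Analysis}

A vertex \emph{crosses boundary $i$} when it enters or leaves $Z_{i+1}$. The \emph{weight} of the crossing is $\deg_i(v)$ at the start of the round in which it occurs. A vertex that falls several levels crosses several boundaries.

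\begin{lemma}[Work Bound by Double Counting]\label{lem:count}
In any sequence of batches with at most $T$ updates, the number of crossings and their total weight are both $O(KT)$.
\end{lemma}

\begin{proof}
Append one more batch that deletes all remaining edges. This only adds crossings, and the extended sequence has at most $T$ deletions. By Invariant~\ref{inv:lower}, every vertex ends at level $0$. So the crossings pair up into \emph{stays}, each consisting of an entry of a vertex $v$ into a set $Z_{i+1}$ and its next exit from that set. Let $\Win$ and $\Wout$ be the total weights of entries and of exits.

Consider a stay with entry weight $a$ and exit weight $b$. The entry occurs in round $i$, so $a\ge2\gamma d_i$ by~\eqref{eq:counters}. The exit occurs in a round $j\le i$, so $b=\deg_i(v)\le\deg_j(v)<d_j\le d_i$. Summing over all stays gives
\begin{equation}\label{eq:gap}
\Win\ge2\gamma\Wout .
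\end{equation}

Between the two moments at which $a$ and $b$ are measured, $v$ remains in $Z_i$, and it loses a neighbor in $Z_i$ at least $a-b$ times. Each loss of a neighbor $u$ has one of two causes.
\begin{itemize}
\item The edge $uv$ is deleted. One deletion causes at most $2K$ losses in all, one for each endpoint and each $i$.
\item The vertex $u$ leaves $Z_i$. This exit has weight $\deg_{i-1}(u)$, which counts $v$ because $v\in Z_i\subseteq Z_{i-1}$. So an exit causes no more losses than its weight.
\end{itemize}
Summing over all stays gives
\begin{equation}\label{eq:losses}
\Win-\Wout\le2KT+\Wout .
\end{equation}
Together, \eqref{eq:gap} and~\eqref{eq:losses} yield $(1-1/\gamma)\Win\le2KT$, and so $\Wout\le\Win=O(KT)$. Every entry has weight at least $2$, so there are at most $\Win$ crossings.
\end{proof}

The lemma holds for any counters that satisfy~\eqref{eq:counters}, however the updates are chosen.

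\begin{lemma}\label{lem:cost}
The algorithm uses $O(nK+m)$ space. With high probability, $T$ updates take $O(KT)$ work and a batch takes $O(K\log\log n)$ depth, even against an adaptive adversary.
\end{lemma}

\begin{proof}
Each vertex has $O(K)$ buckets and counters, and each edge lies in two buckets. Temporary arrays hold $O(1)$ items per edge and per bucket. This gives the space bound. For the other bounds, first suppose that every grouping succeeds on its first attempt.

\emph{Depth.} A batch consists of $O(1)$ search tree operations on sets of edges, one call to Refile, and $K$ rounds of depth $O(\log\log n)$ each.

\emph{Work.} Searching, setting up new vertices, and running through the $K$ rounds cost $O(K)$ per update. Three costs remain.
\begin{itemize}
\item \emph{Reading buckets.} A vertex that moves from level $p$ in round $i$ spends $O(\deg_i(v)+p-i+1)$ work. It makes $\max(1,p-i)$ crossings, and one of them has weight $\deg_i(v)$.
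\item \emph{Refiling.} An inserted or deleted edge has distance at most $K$. In a round, the distance of an edge is the number of graphs $G_{j+1}$ that it enters or leaves. For each such $j$, the edge lies in $G_j$ at the start of the round and one of its endpoints crosses boundary $j$. The edge is therefore counted in the weight of that crossing.
\item \emph{Testing and listing vertices.} Each appearance of $v$ on the list of round $i$ is charged to a rewrite of $s_i(v)$ by Refile.
\end{itemize}
By Lemma~\ref{lem:count}, the total is $O(KT)$.

\emph{Repeated attempts.} Let the $j$th grouping have $b_j$ items and take $X_j$ attempts. We have $b_j\le4T$, and we have just shown that $\sum_jb_j=O(KT)$. Conditioned on the past, $X_j$ is dominated by a geometric variable of mean $2$. Hence, for $0\le\theta\le1/2$, the conditional expectation of $e^{\theta X_j}$ is at most $e^\theta/(2-e^\theta)\le e^{4\theta}$. For any $\theta_j\in[0,1/2]$ determined before the $j$th grouping, Markov's inequality then gives
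\[
\Pr\Big[\sum\nolimits_j\theta_j(X_j-4)\ge K\Big]\le e^{-K}=n^{-\Omega(\log n)}.
\]
Taking $\theta_j=b_j/(8T)$ shows that $\sum_jb_jX_j=O(KT)$ w.h.p. Taking $\theta_j=1/2$ for the $O(K)$ groupings of one batch, and $\theta_j=0$ otherwise, shows that this batch makes $O(K)$ attempts w.h.p.
\end{proof}

\subsection{Estimating the Coreness and Orientation}

\begin{definition}[Coreness Estimate]
Let $\kest(v)=0$ if $v$ is isolated, and let $\kest(v)=d_{\ell(v)}$ otherwise.
\end{definition}

A vertex is isolated exactly when $s_0(v)=0$, so a table of the thresholds gives $\kest(v)$ in constant time.

\begin{lemma}\label{lem:approx}
If both invariants hold and $v$ is not isolated, then
\[
\frac{k(v)}{2\gamma^2}<d_{\ell(v)}<2\gamma^3k(v).
\]
\end{lemma}

\begin{proof}
Write $c=k(v)\ge1$ and $t=\ell(v)$. Let $u$ be a vertex of lowest level in the $c$-core. The whole $c$-core lies in $Z_{\ell(u)}$, so Invariant~\ref{inv:upper} gives $c\le\deg_{\ell(u)}(u)<2\gamma^2d_{\ell(u)}\le2\gamma^2d_t$.

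For the second inequality, let $S_i=\{u\in Z_i:k(u)\le c\}$. Peel $G$ by repeatedly deleting a vertex of current degree at most $c$. Every edge of $G_i$ that touches $S_i$ disappears, and the endpoint whose deletion removes it belongs to $S_i$. So there are at most $c|S_i|$ such edges, and
\[
\sum_{u\in S_i}\deg_i(u)\le2c\,|S_i| .
\]
Suppose that $d_t\ge2\gamma^3c$. Then $t>L$, and $d_i\ge2\gamma^2c$ for $t-L\le i<t$. For these $i$, Invariant~\ref{inv:lower} gives $\deg_i(u)\ge2\gamma c$ for all $u\in S_{i+1}\subseteq S_i$. Hence $|S_{i+1}|\le|S_i|/\gamma$. After $L$ such steps we get $|S_t|\le n/\gamma^L<1$, which contradicts $v\in S_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The invariants hold after every batch by Lemmas~\ref{lem:inv} and~\ref{lem:impl}. Since $2\gamma^3=2+\eps$, Lemma~\ref{lem:approx} gives the approximation factor, and isolated vertices are estimated exactly. Since $K=\Theta(\log^2n)$, Lemma~\ref{lem:cost} gives the work, depth, and space.
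\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orient}]
Order the vertices by level, break ties by index, and direct each edge toward its later endpoint. By Invariant~\ref{inv:upper} and Lemma~\ref{lem:approx}, a non-isolated vertex $v$ has out-degree less than $2\gamma^2d_{\ell(v)}<4\gamma^5k(v)\le(4+5\eps)k(v)$. It suffices to run the algorithm with $\eps/5$. An edge flips in round $i$ only if it lies in $G_i$ and has a moving endpoint. That endpoint reads the edge, and the edge is counted in the weight of its crossing of boundary $i$. Lemma~\ref{lem:count} bounds the number of flips.
\end{proof}

\section{Conclusion}

The batch-dynamic coreness theorem of Liu et al.\ follows from one sweep rule, one double count, and a standard peeling argument. We have not treated their deterministic and linear-space variants, nor tested the sweep experimentally. Randomness enters our algorithm only through grouping. It would be interesting to know whether a similar count can give the one-sided factor and logarithmic work of~\cite{DDGW26} at the depth obtained here.

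\end{document}
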